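\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tb}{\textbf}
\newcommand{\sq}{$\;\square$}
\newcommand{\Step}[1]{\medskip\emph{Step #1.}\;}
\newcommand{\Remark}{\medskip\emph{Remark.}\;}

\begin{document}
\sloppy

\begin{center}
\Large{\tb{Uniqueness of holomorphic isometries\\
from $\B^{p+1}$ to bounded symmetric domains}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1pc}

\noindent\tb{Abstract}\;
Let $\Omega$ be an irreducible bounded symmetric domain of rank at least 2, and let $p$ be the dimension of its variety of minimal rational tangents. Mok showed that the unit ball $\B^n$ admits a holomorphic isometry into $\Omega$ exactly when $n\le p+1$. He asked whether his example in dimension $p+1$ is the only one when $\Omega$ is not a Lie ball. We prove that it is, in every type and rank. The Gauss equation forces the existence of special asymptotic vectors. Differentiating along them, we find that they point to a single boundary point, and this determines the map.

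\vspace{1pc}
\noindent\tb{MS classification:} 32M15, 32H02, 53C55

\vspace{2pc}
\begin{center}
\tb{\large{Introduction}}
\end{center}

In this paper we classify the holomorphically isometric balls of largest dimension in a bounded symmetric domain. Let $\Omega\subset V$ be an irreducible bounded symmetric domain of rank at least 2 in its Harish-Chandra realization. The invariant metrics are normalized so that the minimal discs of $\Omega$ have the same curvature as the complex geodesics of the unit ball $\B^n\subset\C^n$.

Let $\CC\subset V$ be the cone of elements of rank at most one, and put $n=\dim\CC=p+1$. A unit vector $e\in\CC$ gives the orthogonal Peirce decomposition
\[
V=\C e\oplus V_1\oplus V_0,\qquad T_e\CC=\C e\oplus V_1 .
\]
We write $x=(t,\xi,\eta)$ accordingly. Where $t\neq0$, the cone $\CC$ is given by $t\eta=Q(\xi,\xi)$ for a symmetric bilinear map $Q:V_1\times V_1\to V_0$.

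\vspace{1pc}
\tb{Theorem}
\emph{Suppose $\Omega$ is not a Lie ball, and let $F:\B^{p+1}\to\Omega$ be a holomorphic isometry. Then automorphisms of $\B^{p+1}$ and of $\Omega$ bring $F$ to the form}
\[
F(t,\xi)=\Bigl(t,\ \xi,\ \frac{Q(\xi,\xi)}{t-1}\Bigr),\qquad |t|^2+\|\xi\|^2<1 .
\]
\vspace{0.3pc}

For the domain of $r\times s$ matrices, for example, this is the map
\[
\B^{r+s-1}\ni(t,a,b)\longmapsto
\begin{pmatrix} t& b^{T}\\ a& ab^{T}/(t-1)\end{pmatrix}.
\]

Mok proved that a germ of holomorphic isometry between bounded symmetric domains extends to a proper algebraic embedding [Mo2], so \tb{Theorem} applies to germs as well. In [Mo3] he showed that $\Omega\cap(e+\CC)$ is an isometric copy of $\B^{p+1}$, and that no larger ball occurs. The uniqueness problem is discussed in his survey [Mo4], which reports partial results of Mok and Yang. Upmeier, Wang and Zhang found the explicit formula for Mok's map and characterized it under an additional vanishing condition [UWZ]. Chan and Mok studied the domains of rank 2 through linear sections of the compact dual [CM]. For a Lie ball the classification is known, and there is a second, irrational, isometry [XY][UWZ][CM]. The exception in \tb{Theorem} is therefore necessary. To our knowledge the problem in general rank has remained open.

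The method comes from Wang's gap theorem for CR maps between spheres [Wa]. There a theorem of Iwatani [Iw] solves the Gauss equation in terms of its asymptotic vectors, and successive derivatives of the solution determine the map. In our setting the asymptotic vectors are the tangent vectors that lie in $\CC$, as Mok observed [Mo4]. The role of Iwatani's theorem is played by the Proposition of section 1. Outside type III, it shows that the tangent spaces of the image are tangent spaces of $\CC$. In type III it gives only one asymptotic vector, and we reach the same conclusion by differentiating the polarized isometry equation along that vector.

\section{Gauss equation}

We first list the standard facts that will be used [Lo][FK][LM]. The metric of $\Omega$ is $-\partial\bar\partial\log h(x,x)$, where the generic norm $h$ is a polynomial
\[
h(x,y)=1-\langle x,y\rangle+\langle P(x,x),P(y,y)\rangle+\cdots .
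\]
Here $P$ is a symmetric bilinear map into a Hermitian space, and the omitted terms have bidegree $(j,j)$ with $j\ge3$. Let $G\subset\mathrm{GL}(V)$ be the complexification of the connected isotropy group of $0$, with Lie algebra $\g$.

\medskip
(a) $G$ is closed under adjoints and is transitive on $\CC\setminus0$. The isotropy group is transitive on the unit vectors of $\CC$. The components of $P(x,x)$ span the space $I$ of quadrics vanishing on $\CC$, and $I$ generates the ideal of $\CC$.

(b) An automorphism in the identity component of $\mathrm{Aut}(\Omega)$ is holomorphic near $\overline\Omega$, and its differentials lie in $G$. It takes affine lines with direction in $\CC$ into lines of the same kind.

(c) Every point of $\partial\Omega$ is $e+\eta$ for some unit vector $e\in\CC$ and some $\eta$ in the corresponding $V_0$. Moreover $h(te+\eta,te+\eta)=(1-|t|^2)h(\eta,\eta)$ for $\eta\in V_0$.

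(d) $\g=\g_{-1}\oplus\g_0\oplus\g_1$. The connected group $G_0$ of $\g_0$ preserves the Peirce decomposition and is irreducible on $V_0$. The space $\g_1$ generates the shears
\[
s_a(t,\xi,\eta)=\bigl(t,\ \xi+ta,\ \eta+2Q(\xi,a)+tQ(a,a)\bigr),\qquad a\in V_1,
\]
and $\g_{-1}$ is its adjoint. The values of $Q$ span $V_0$, and $Q(\xi,\cdot)\ne0$ for $\xi\ne0$.

(e) The components of $Q(\xi,\xi)$ define, as a scheme, a smooth variety $\CC'\subset\PP(V_1)$. Outside type III it spans $\PP(V_1)$. The domains other than the Lie balls are the following.
\[
\begin{array}{l|c|c|c|c}
\text{type}& n& V_1&V_0&\CC'\\ \hline
\mathrm{I}_{r,s},\ 2\le r\le s,\ s\ge3& r+s-1&\C^{r-1}\oplus\C^{s-1}&\C^{r-1}\otimes\C^{s-1}&\PP^{r-2}\sqcup\PP^{s-2}\\
\mathrm{II}_m,\ m\ge5&2m-3&\C^2\otimes\C^{m-2}&\Lambda^2\C^{m-2}&\PP^1\times\PP^{m-3}\\
\mathrm{III}_n,\ n\ge3&n&\C^{n-1}&S^2\C^{n-1}&\emptyset\\
\mathrm{V}&11&\Lambda^2\C^5&\Lambda^4\C^5&\mathrm{Gr}(2,5)\\
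\mathrm{VI}&17&\C^{16}&\C^{10}&\text{spinor tenfold}
\end{array}
\]
In particular $n\ge3$.

\medskip
We record the values of $P$ that are needed. Expanding $P(x,x)=0$ at $x=(1,\xi,Q(\xi,\xi))$ gives $P(e,e)=P(e,\xi)=0$ and $P(\xi,\xi)=-2P(e,Q(\xi,\xi))$. The terms of bidegree $(2,2)$ in (c) give $2\|P(e,\eta)\|=\|\eta\|$. Hence
\begin{equation}\label{P}
2\|P(e,x)\|=\|\eta\|\ \text{ for } x=(t,\xi,\eta),\qquad
\|P(\xi,\xi)\|=\|Q(\xi,\xi)\| .
\end{equation}

Let $F:\B^n\to\Omega$ be a holomorphic isometry, and put $T_z=dF_z(\C^n)\subset V$. By composing with automorphisms we may move any chosen point to $0$ and arrange $F(0)=0$. We call this \emph{centering} $F$ at that point. For a centered map, $\log h(F,F)-\log(1-\|z\|^2)$ is pluriharmonic and has no purely holomorphic terms. It therefore vanishes, and polarization gives
\begin{equation}\label{fe}
h(F(z),F(w))=1-\langle z,w\rangle .
\end{equation}

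The terms of bidegree $(1,1)$ in \eqref{fe} identify $\C^n$ isometrically with $T=T_0$. Those of bidegree $(k,1)$ show that
\begin{equation}\label{normal}
F(z)-dF_0(z)\in T^\perp .
\end{equation}
Let $\sigma=d^2F_0:T\times T\to T^\perp$ be the second fundamental form. The terms of bidegree $(2,2)$ are the Gauss equation
\begin{equation}\label{gauss}
\langle\sigma(x,y),\sigma(x',y')\rangle=4\,\langle P(x,y),P(x',y')\rangle .
\end{equation}
Thus $\sigma(x,x)=0$ exactly when $x\in\CC$. Also, the values of $P$ on $T$ span a space of dimension at most $\dim T^\perp=\dim V_0$. Since we may center at any point, (b) gives
\begin{equation}\label{count}
\dim I|_{T_z}\le\dim V_0\qquad\text{for all } z\in\B^n .
\end{equation}

We use Mok's extension theorem in the following form.

\vspace{1pc}
\tb{Theorem [Mo2]}
\emph{The graph of $F$ is contained in an irreducible $n$-dimensional algebraic subvariety of $\C^n\times V$.}
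\vspace{1pc}

\noindent Consequently there is a hypersurface $\Sigma\subset\PP^n$, containing the hyperplane at infinity, such that $F$ continues analytically along every path in $\PP^n\setminus\Sigma$. Equation \eqref{fe} holds for $z\in\B^n$ and every branch of $F(w)$.

\vspace{1pc}
\tb{Lemma}
\emph{There are a unit vector $e\in\CC$ and a nonempty open set $U\subset\B^n$ such that $T_z\cap V_0=0$ for $z\in U$.}
\vspace{0.5pc}

\emph{Proof.}
Take $z_0\in\partial\B^n\setminus\Sigma$. Then $F$ extends across $z_0$, and $F(z_0)\in\partial\Omega$ by \eqref{fe}. By (c) there is an $e$ with $F(z_0)\in e+V_0$, and $\rho(x)=h(x,x)$ vanishes on $e+V_0$. If $dF_{z_0}(u)=\eta\in V_0$, then
\[
-\|u\|^2=\partial\bar\partial(\rho\circ F)(u,\bar u)=\partial\bar\partial\rho(\eta,\bar\eta)=0 .
\]
So $dF_z:\C^n\to V/V_0$ is injective at $z_0$, and hence nearby.\sq

\vspace{1pc}
The proof of \tb{Theorem} rests on the following algebraic result.

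\vspace{1pc}
\tb{Proposition}
\emph{Let $T\subset V$ be a subspace of dimension $n$ with $T\cap V_0=0$ and $\dim I|_T\le\dim V_0$.}

\emph{\tb{A}. In types} I, II, V, VI \emph{of the table, $T=T_v\CC$ for some $v\in\CC\setminus0$.}

\emph{\tb{B}. In type} III\emph{, $T$ contains a matrix of rank one.}
\vspace{0.5pc}

\emph{Proof.}
$T$ is the graph of a linear map $L:\C e\oplus V_1\to V_0$. The components of $t\eta-Q(\xi,\xi)$ belong to $I$, and they restrict on $T$ to the components of
\[
\psi=t\,L(t,\xi)-Q(\xi,\xi).
\]
These are linearly independent, as one sees by setting $t=0$. By hypothesis they are therefore \emph{a basis of $I|_T$}.

\medskip
Case \tb{A}.\;
Let $[\xi]\in\CC'$ and $x=(0,\xi,L(0,\xi))\in T$. Then $\psi(x)=0$, so $x\in\CC$. The adjoint of the generator of $s_\xi$ sends $x$ to a vector $(t',\xi',\eta')\in T_x\CC$ with $t'=\|\xi\|^2\ne0$. Differentiating $t\eta=Q(\xi,\xi)$ along this vector, we get $t'L(0,\xi)=2Q(\xi,\xi')$. Thus
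\[
L(0,\xi)\in Q(\xi,V_1)\qquad\text{for } [\xi]\in\CC' .
\]
By (e), the kernel of $Q(\xi,\cdot)$ is the affine tangent space $\widehat T_\xi\CC'$. So we may write $L(0,\xi)=2Q(\xi,a(\xi))$, where $a$ is a holomorphic section of the bundle $\mathcal N\to\CC'$ with fibers $V_1/\widehat T_\xi\CC'$.

We claim that $V_1\to H^0(\CC',\mathcal N)$ is onto. In type I this is clear, since $\mathcal N$ is the trivial bundle $\C^{s-1}$ on $\PP^{r-2}$ and the trivial bundle $\C^{r-1}$ on $\PP^{s-2}$. In the other types $\mathcal N$ is an irreducible homogeneous bundle. It is the tensor product of the two universal quotient bundles in type II, and $\Lambda^2$ of the universal quotient bundle in type V. In type VI it is the last summand of $16=1+10+5$. By the Borel--Weil theorem $H^0(\CC',\mathcal N)$ is irreducible, so the nonzero equivariant map from $V_1$ is onto.

Hence $a$ may be taken constant. As $\CC'$ spans, $L(0,\xi)=2Q(\xi,a)$ for all $\xi\in V_1$. Replacing $T$ by $s_{-a}T$, which satisfies the same hypotheses, we may assume
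\[
L(t,\xi)=tM,\qquad \psi=t^2M-Q(\xi,\xi),\qquad M\in V_0 .
\]

Now let $x=(0,\xi,0)$ with $[\xi]\in\CC'$. The derivative of $\psi$ at $x$ along $(1,0,M)\in T$ is zero. The same is then true of every quadric in $I$, so $(1,0,M)\in T_x\CC=\g\,x$. By (d), the $V_0$-components of $\g\,x$ form the space $Q(\xi,V_1)$. Therefore
\[
M\in\bigcap_{[\xi]\in\CC'}Q(\xi,V_1).
\]
This intersection is a $G_0$-submodule of $V_0$. For suitable $\xi$, the space $Q(\xi,V_1)$ has dimension $r-1$, $m-3$, $3$, $5$ in the four types, which is less than $\dim V_0$. By irreducibility $M=0$, and $T=T_e\CC$.

\medskip
Case \tb{B}.\;
$T$ consists of the symmetric matrices
$\left(\begin{smallmatrix}t&\xi^T\\ \xi&L\end{smallmatrix}\right)$,
and $I$ is spanned by the $2\times2$ minors. The space $R=S^2T^*/I|_T$ has dimension $\binom{n+1}2-\binom n2=n$. Since $\xi_i\xi_j=tL_{ij}$ in $R$, multiplication by $t$ maps $T^*$ onto $R$, and so is bijective.

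Define a commutative product on $T^*$ by the equation $\alpha\beta=t\,(\alpha*\beta)$ in $R$. Its unit is $t$, and $\xi_i*\xi_j=L_{ij}$. The minors $\xi_iL_{jk}-\xi_jL_{ik}$ show that
\[
\xi_i*(\xi_j*\xi_k)=\xi_j*(\xi_i*\xi_k).
\]
So the multiplication operators commute, and the product is associative. A character of this algebra is a vector of $T$ at which $t=1$ and $L_{ij}=\xi_i\xi_j$. That vector has rank one.\sq

\section{Proof of theorem}

Our first aim is the following relation on a nonempty open set $U\subset\B^n$:
\begin{equation}\label{seed}
T_z=T_{v(z)}\CC\qquad\text{for some } v(z)\in\CC\setminus0 .
\end{equation}
Outside type III, it follows from \eqref{count}, the Lemma and the Proposition. \emph{Steps 1--3} prove it in type III. \emph{Steps 4--5} then differentiate it, for all types at once.

In type III, $V$ is the space of symmetric $n\times n$ matrices and $h(x,y)=\det(1-x\bar y)$. We identify $z\in\C^n$ with $(1,z)\in\C^{n+1}$, and put
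\[
[a,b]=a_0\bar b_0-\sum_{i=1}^n a_i\bar b_i .
\]
Polar subspaces in $\PP^n$ for this form are denoted by $\perp$. With $Z=F(z)$ and $W=F(w)$, equation \eqref{fe} becomes
\begin{equation}\label{det}
\det(1-Z\overline W)=[z,w].
\end{equation}
We shall use twice that a nowhere vanishing holomorphic family of symmetric matrices of rank one is locally of the form $\epsilon\epsilon^T$, with $\epsilon$ holomorphic.

\Step{1} \emph{The asymptotic directions point to a fixed point $q\in\PP^n$.}

Let $U$ be as in the Lemma, and let $z\in U$, $z\ne0$. By the Proposition there is a vector $u_z\ne0$ with $dF_z(u_z)=\epsilon\epsilon^T$. Let $\ell_z\subset\PP^n$ be the line through $z$ with direction $u_z$.

Differentiating \eqref{det} in $z$ along any $u\in\C^n$, we get
\[
\mathrm{tr}\bigl(\Theta\,dF_z(u)\bigr)=\langle u,w\rangle,\qquad
\Theta=\overline W\,\mathrm{adj}(1-Z\overline W).
\]
The matrix $\Theta$ is symmetric. Let $w\in z^\perp\setminus\Sigma$. Then $1-Z\overline W$ is singular, so $\Theta$ has rank at most one, and the choice $u=z$ shows $\Theta\ne0$. Thus locally on $z^\perp\setminus\Sigma$ we have $\Theta=\theta\theta^T$ with $\theta$ antiholomorphic, and
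\[
\langle u_z,w\rangle=(\theta^T\epsilon)^2 .
\]
The left side vanishes to first order along the hyperplane $\ell_z^\perp$ of $z^\perp$, and a square cannot. Hence $\ell_z^\perp\subset\Sigma$.

The lines $\ell$ with $\ell^\perp\subset\Sigma$ form an algebraic set. Its components of dimension less than $n-1$ sweep out a proper subvariety of $\PP^n$. Consider a component of dimension at least $n-1$. Its spaces $\ell^\perp\cong\PP^{n-2}$ sweep out an irreducible component $\Sigma_1$ of $\Sigma$.

Because $n\ge3$, we have $(n-1)+(n-2)>\dim\Sigma_1$. So a positive-dimensional family of these spaces passes through a general point of $\Sigma_1$. They all lie in the tangent hyperplane at that point, and therefore fill it. Thus $\Sigma_1$ is a hyperplane $q^\perp$, and all lines of the component pass through $q$.

It follows that for general $z\in U$, the line $\ell_z$ passes through one of finitely many points. For $q=(q_0,q')$, the direction from $z$ to $q$ is $u(z)=q'-q_0z$, and the condition $dF_z(u(z))\in\CC$ is analytic in $z$. So for one of these points,
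\begin{equation}\label{star}
dF_z(u(z))\in\CC\qquad\text{for all } z\in\B^n .
\end{equation}
By continuation, this holds on every branch of $F$.

\Step{2} \emph{The point $q$ lies on $\partial\B^n$.}

Enlarge $\Sigma$ so that $dF_w(u(w))\neq0$ on every branch over $\PP^n\setminus\Sigma$. Write locally $dF_z(u(z))=\epsilon\epsilon^T$ and $dF_w(u(w))=\epsilon'\epsilon'^T$. Differentiate the logarithm of \eqref{det} along $u(z)$ and $\overline{u(w)}$. For symmetric matrices $X$ and $Y$,
\[
-\partial_X\bar\partial_Y\log\det(1-Z\overline W)
=\mathrm{tr}\bigl((1-Z\overline W)^{-1}X\,(1-\overline WZ)^{-1}\overline Y\bigr).
\]
After multiplying by $[z,w]^2$ we obtain
\[
\bigl(\bar\epsilon'^{\,T}\mathrm{adj}(1-Z\overline W)\,\epsilon\bigr)^2
=[z,q]\,[q,w]-[q,q]\,[z,w].
\]
For fixed $z\in\B^n\setminus\Sigma$, the right side is $[m(z),w]$ with $m(z)=[z,q]\,q-[q,q]\,z$. It is locally a square in $w$ outside $\Sigma$, so $m(z)^\perp\subset\Sigma$ whenever $m(z)\neq0$.

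If $[q,q]\ne0$, then $m(z)$ is the point where the line through $z$ and $q$ meets $q^\perp$. This point takes infinitely many values, whereas $\Sigma$ contains finitely many hyperplanes. Hence $[q,q]=0$.

\Step{3} \emph{Relation \eqref{seed} holds in type} III.

Property \eqref{star}, with $q\in\partial\B^n$, is preserved by automorphisms. Center $F$ at an arbitrary point. Then $q=(1,q')$ with $\|q'\|=1$, and $v(z)=dF_z(q'-z)$ takes values in $\CC$. Its value $e=v(0)$ is a unit vector. Differentiating at $0$ along $x\in T$, we get
\[
y:=\sigma(e,x)-x\in T_e\CC=V_0^\perp .
\]
Let $\eta$ be the $V_0$-component of $x$. Since $\sigma(e,x)\perp T$, equations \eqref{P} and \eqref{gauss} give
\[
\|y\|^2=\|x\|^2+\|\eta\|^2,\qquad
\langle y,x-\eta\rangle=\langle y,x\rangle=-\|x\|^2 .
\]
By the Cauchy--Schwarz inequality,
\[
\|x\|^4\le(\|x\|^2+\|\eta\|^2)(\|x\|^2-\|\eta\|^2)=\|x\|^4-\|\eta\|^4 .
\]
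So $\eta=0$ for all $x\in T$, and $T=T_e\CC$.

\Step{4} \emph{The first derivative of \eqref{seed}.}

From now on the type is arbitrary. By \eqref{P} and (d), the line $\C v(z)$ is the kernel of the bilinear form $P$ on $T_z$. After shrinking $U$ we may therefore take $v$ holomorphic. Center $F$ at any point of $U$, and scale $v$ so that $e=v(0)$ is a unit vector. Then $T=\C e\oplus V_1$ and $T^\perp=V_0$.

For $x\in T$, let $Ax$ be the $V_1$-component of $dv_0(x)\in T_e\CC$. The differential of $t\eta-Q(\xi,\xi)$ at $v(z)$ annihilates $T_z$. Differentiating this statement at $z=0$, we get
\[
\sigma(x,\xi)=2Q(Ax,\xi),\qquad x\in T,\ \xi\in V_1 .
\]
By \eqref{gauss} we have $\sigma(e,\cdot)=0$, so $Ae=0$. By \eqref{P} and \eqref{gauss}, there is a unitary operator $B$ on $V_0$ with
\begin{equation}\label{cent}
Q(A\xi,\xi')=B\,Q(\xi,\xi'),\qquad \xi,\xi'\in V_1 .
\end{equation}

We show that $B$ is a scalar. All the pairs of endomorphisms $(A,B)$ that satisfy \eqref{cent} form an algebra, in which each member of a pair determines the other. Each such $A$ satisfies $Q(A\xi,\xi')=Q(\xi,A\xi')$, whence
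\[
Q(AA'\xi,\xi')=Q(A'\xi,A\xi')=Q(\xi,A'A\xi')=Q(A'A\xi,\xi').
\]
The algebra is thus commutative, and has finitely many idempotents. The connected group $G_0$ acts on it by conjugation, and so fixes each idempotent. Since $G_0$ is irreducible on $V_0$, the only idempotents are $0$ and $1$.

The spectral projections of our unitary operator $B$ are polynomials in $B$, so they give idempotents of the algebra. Hence $B=\lambda$ with $|\lambda|=1$, and $A=\lambda$ on $V_1$. In other words,
\begin{equation}\label{focal}
dv_0(x)\equiv\lambda x\mod e\qquad\text{for all } x\in T .
\end{equation}

\Step{5} \emph{The second derivative.}

Consider the family of lines $\Phi(z,\tau)=F(z)+\tau v(z)$. Equation \eqref{focal} says that $d\Phi$ has rank one at $(0,-1/\lambda)$, and the value of $\Phi$ there is $-e/\lambda\in\partial\Omega$. By (b), an automorphism of $\Omega$ carries this family of lines to the corresponding family for the new map, near $\overline\Omega$. It preserves the rank of $d\Phi$.

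We may therefore keep one centering, at a point of $U$, and conclude that for every $z\in U$ there is a number $\tau(z)$ with
\[
dF+\tau\,dv\equiv0\mod v .
\]
The number $\tau(z)$ is unique and nonzero, and it depends holomorphically on $z$. Replace $v$ by $\tau v$, and rename as $e$ the unit vector $v(0)$. Then
\[
d(F+v)=\beta\,v
\]
for a holomorphic 1-form $\beta$. Differentiating once more, we get $\beta\wedge dF\equiv0$ mod $v$. Modulo $v$, the components of $dF$ include $n-1\ge2$ independent 1-forms. Hence $\beta=0$, and $F+v$ is the constant $e$.

Thus $F(z)-e\in\CC$ on $U$, and by analyticity on all of $\B^n$. Use $dF_0$ to identify $\C^n$ with $\C e\oplus V_1$. By \eqref{normal} we have $F(t,\xi)=(t,\xi,\eta(t,\xi))$, and the equation of $\CC$ gives
\[
(t-1)\,\eta=Q(\xi,\xi).
\]
By (a), the choice of the unit vector $e$ is immaterial. This proves \tb{Theorem}.\sq

\Remark For a Lie ball, $\dim V_0=1$ and \eqref{count} puts no condition on $T_z$. For the Lie ball $\mathrm{III}_2$, part \tb{B} of the Proposition remains true, but the dimension count in \emph{Step 1} fails. These are the places where the irrational isometry escapes the argument.

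\Remark Isometries of the disc into polydisks are much less rigid, as the following example shows. It is independent of the method above, and we do not know whether it has been noticed before. Mok asked whether all such isometries are composed of automorphisms, diagonal maps and the root maps
\[
\tau\mapsto\bigl(e^{\pi ia/k}\tau^{1/k}\bigr)_{0\le a<k}
\]
of the upper half plane $\mathbb H$ [Mo1]. This is true for at most four factors [Ng][Ch].

Take the following partition of $\mathbb Z$ into 13 residue classes $a_j\,(k_j)$, of the kind found by Porubsk\'y [Po]:
\[
2,\,4\ (6);\qquad 1,\,3,\,7,\,9\ (10);\qquad 0\ (15);\qquad 5,\,6,\,12,\,18,\,24,\,25\ (30).
\]
Put $f_j(\tau)=e^{\pi ia_j/k_j}\tau^{1/k_j}\in\mathbb H$. The identity $\prod_{b=0}^{k-1}\sin(\theta+\pi b/k)=2^{1-k}\sin k\theta$ shows that $\prod_j\mathrm{Im}\,f_j$ is a constant multiple of $\mathrm{Im}\,\tau$. So $(f_j):\mathbb H\to\mathbb H^{13}$ is an isometry with isometric constant 1.

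A diagonal map would increase this constant. In a composition of root maps and automorphisms, $\tau$ is a rational function of each component, of degree divisible by the order $k\geq 2$ of the first root map. Here the degrees are $6,10,15,30$, which have no common factor. Hence $(f_j)$ is not such a composition.

\vspace{2pc}
\begin{center}
\tb{\large{References}}
\end{center}

\noindent [Ch] Chan, S. T., \emph{Classification problem of holomorphic isometries of the unit disk into polydisks}, Michigan Math. J. 66 (2017)

\noindent [CM] Chan, S. T.; Mok, N., \emph{Holomorphic isometries of $\B^m$ into bounded symmetric domains arising from linear sections of minimal embeddings of their compact duals}, Math. Z. 286 (2017)

\noindent [FK] Faraut, J.; Kor\'anyi, A., \emph{Function spaces and reproducing kernels on bounded symmetric domains}, J. Funct. Anal. 88 (1990)

\noindent [Iw] Iwatani, T., \emph{K\"ahler submanifolds with vanishing Bochner curvature tensor}, Mem. Fac. Sci. Kyushu Univ. Ser. A 30 (1976)

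\noindent [LM] Landsberg, J. M.; Manivel, L., \emph{On the projective geometry of rational homogeneous varieties}, Comment. Math. Helv. 78 (2003)

\noindent [Lo] Loos, O., \emph{Bounded symmetric domains and Jordan pairs}, Lecture notes, University of California, Irvine, 1977

\noindent [Mo1] Mok, N., \emph{Geometry of holomorphic isometries and related maps between bounded domains}, Geometry and Analysis II, Adv. Lect. Math. 18 (2011)

\noindent [Mo2] \underline{\qquad}, \emph{Extension of germs of holomorphic isometries up to normalizing constants with respect to the Bergman metric}, J. Eur. Math. Soc. 14 (2012)

\noindent [Mo3] \underline{\qquad}, \emph{Holomorphic isometries of the complex unit ball into irreducible bounded symmetric domains}, Proc. Amer. Math. Soc. 144 (2016)

\noindent [Mo4] \underline{\qquad}, \emph{Some recent results on holomorphic isometries of the complex unit ball into bounded symmetric domains and related problems}, Geometric Complex Analysis, Springer Proc. Math. Stat. 246 (2018)

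\noindent [Ng] Ng, S.-C., \emph{On holomorphic isometric embeddings of the unit disk into polydisks}, Proc. Amer. Math. Soc. 138 (2010)

\noindent [Po] Porubsk\'y, \v S., \emph{Natural exactly covering systems of congruences}, Czechoslovak Math. J. 24 (1974)

\noindent [UWZ] Upmeier, H.; Wang, K.; Zhang, G., \emph{Holomorphic isometries from the unit ball into symmetric domains}, Int. Math. Res. Not. (2019)

\noindent [Wa] Wang, S. H., \emph{A gap rigidity for proper holomorphic maps from $\B^{n+1}$ to $\B^{3n-1}$}, arXiv math/0604382

\noindent [XY] Xiao, M.; Yuan, Y., \emph{Holomorphic maps from the complex unit ball to type IV classical domains}, J. Math. Pures Appl. 133 (2020)

\end{document}
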